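\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[A direct proof of scattering for the IBNLS equation]
{A direct proof of scattering for the non-radial inhomogeneous biharmonic NLS equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Campos and Guzm\'an on scattering below the ground state for
\[
iu_t+\Delta^2u-|x|^{-b}|u|^\alpha u=0
\]
in $H^2(\R^N)$, in its full range $N\geq5$, $0<b<\min\{\frac N2,4\}$, $\frac{8-2b}{N}<\alpha<\frac{8-2b}{N-4}$, and with no symmetry assumption. After averaging the Virial-Morawetz identity over many radii, its error terms can be absorbed by means of the endpoint Strichartz estimate. Hence the potential energy is integrable on the whole time axis. Scattering in $L^2$ is then immediate, and a comparison of the solution with its time translates gives scattering in $H^2$. The argument uses no small data theory, no $\dot H^{s_c}$-admissible norms and no estimate for derivatives of the nonlinearity.
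\end{abstract}

\maketitle

\section{Introduction}

This note concerns the long-time behavior of solutions to the focusing inhomogeneous biharmonic nonlinear Schr\"odinger equation (IBNLS)
\begin{equation}\label{IBNLS}
\begin{cases}
iu_t+\Delta^2u-|x|^{-b}|u|^\alpha u=0,\\
u(0)=u_0\in H^2(\R^N).
\end{cases}
\end{equation}
For $b=0$ the model goes back to the work of Karpman \cite{Karpman} and Karpman-Shagalov \cite{KS} on fourth-order dispersion in nonlinear optics.

The rescaling $u\mapsto\mu^{\frac{4-b}{\alpha}}u(\mu^4t,\mu x)$ maps solutions to solutions and preserves the $\dot H^{s_c}$ norm of the data, where $s_c=\frac N2-\frac{4-b}{\alpha}$. The flow conserves the mass and the energy,
\[
M[u]=\int|u|^2\,dx,\qquad E[u]=\frac12\int|\Delta u|^2\,dx-\frac{P(u)}{\alpha+2},
\]
where
\[
P(u)=\int|x|^{-b}|u|^{\alpha+2}\,dx
\]
will be called the potential energy. We always assume that
\begin{equation}\label{range}
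N\geq5,\qquad 0<b<\min\left\{\frac N2,4\right\},\qquad \frac{8-2b}{N}<\alpha<\frac{8-2b}{N-4}.
\end{equation}
The last condition says that the problem is intercritical, that is, $0<s_c<2$.

Let us recall what is known in this range. Local well-posedness in $H^2$ is due to Guzm\'an-Pastor \cite{GP} (see also Liu-Zhang \cite{LZ}). Cardoso-Guzm\'an-Pastor \cite{CGP} proved global existence below a threshold given by a ground state $Q$, that is, a nontrivial $H^2$-solution with minimal mass of\footnote{In \cite{CG}, which takes the threshold from \cite{CGP}, the term $Q$ is printed with the opposite sign. We follow \cite{CGP}.}
\[
\Delta^2Q+Q-|x|^{-b}|Q|^\alpha Q=0.
\]
Saanouni \cite{Saanouni} studied scattering below this threshold for radial data. The general result is the following theorem of Campos-Guzm\'an \cite[Theorem 1.3]{CG}, and our purpose is to give a simpler proof of it.

\begin{theorem}\label{Scattering}
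Assume \eqref{range}, and let $u_0\in H^2(\R^N)$ satisfy
\begin{equation}\label{cond1}
E[u_0]^{s_c}M[u_0]^{2-s_c}<E[Q]^{s_c}M[Q]^{2-s_c}
\end{equation}
and
\begin{equation}\label{cond2}
\|\Delta u_0\|_{L^2}^{s_c}\|u_0\|_{L^2}^{2-s_c}<\|\Delta Q\|_{L^2}^{s_c}\|Q\|_{L^2}^{2-s_c}.
\end{equation}
Then the solution $u$ of \eqref{IBNLS} is global, and there are $\phi^\pm\in H^2(\R^N)$ with
\[
\lim_{t\to\pm\infty}\|u(t)-e^{it\Delta^2}\phi^\pm\|_{H^2}=0.
\]
\end{theorem}

When $b=0$, the radial analogue was proved by Guo \cite{Guo} and again by Dinh \cite{Dinh}. Non-radial data with $s_c\geq\frac12$ were recently treated by Inui-Komada-Nishimura \cite{IKN}, using concentration-compactness.

We know of two proofs of Theorem \ref{Scattering}. The one in \cite{CG} adapts the method of Dodson-Murphy \cite{DM1} and Murphy \cite{Murphy} (see also \cite{CC}). The one by Dinh-Keraani \cite{DK} simplifies the nonlinear estimates by working in Lorentz spaces, and also covers some cases with $N=3,4$. Both rest on the Virial-Morawetz estimate
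\begin{equation}\label{old}
\int_0^TP(u(t))\,dt\lesssim T^{\frac1{1+\min\{2,b\}}}.
\end{equation}
Since the right-hand side is unbounded, much remains to be done after \eqref{old}. One selects a suitable large time, splits the Duhamel integral into a recent and a distant part, shows that both are small, and concludes perturbatively. In \cite{CG} this takes the form of a version of Tao's criterion \cite{Tao}. It requires a small data theory in $\dot H^{s_c}$-admissible norms, and global estimates for $\nabla(|x|^{-b}|u|^\alpha u)$, with a separate argument for $N=5$.

We avoid all of these steps by showing that the left-hand side of \eqref{old} is in fact bounded.

\begin{proposition}[Global Virial-Morawetz estimate]\label{Morawetz}
Under the hypotheses of Theorem \ref{Scattering},
\[
\int_\R\int_{\R^N}|x|^{-b}|u(t,x)|^{\alpha+2}\,dx\,dt\leq C,
\]
where $C$ depends only on $N$, $\alpha$, $b$, $M[u_0]$ and $E[u_0]$.
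\end{proposition}

The reason is as follows. By H\"older's inequality, the square of the $L^{\frac{2N}{N+4}}$ norm of the nonlinearity is $O(P(u))$. Thus the square of the endpoint Strichartz norm of $u$ on an interval $I$ is $O(1+\int_IP(u)\,dt)$. This square in turn controls the error terms in the Virial-Morawetz identity, and it does so with a small constant once we average over the radius of the weight. So the errors can be absorbed.

It then remains to prove the following statement, which does not involve the ground state.

\begin{proposition}[Scattering criterion]\label{criterion}
Assume \eqref{range}, and let $u$ be a solution of \eqref{IBNLS} on $[0,+\infty)$ such that
\begin{equation}\label{hyp}
\sup_{t\geq0}\|u(t)\|_{H^2}<+\infty\qquad\text{and}\qquad\int_0^{+\infty}P(u(t))\,dt<+\infty.
\end{equation}
Then $e^{-it\Delta^2}u(t)$ converges in $H^2$ as $t\to+\infty$.
\end{proposition}

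Convergence in $L^2$ follows at once from the H\"older inequality just mentioned. To reach $H^2$ we estimate $u(t+h)-u(t)$ in $L^2$, so that the singular factor $|x|^{-b}$ causes no difficulty.

\begin{remark}
Three results are quoted without proof: the local theory, which defines the solution; the linear Strichartz estimates; and the sharp Gagliardo-Nirenberg inequality with its Pohozaev identity, which identify the threshold. No result of \cite{CG} or \cite{DK} is used. The condition $b<\frac N2$ enters only through the local theory.
\end{remark}

\begin{remark}
Several ideas are borrowed. Weights that pass from $|x|^2$ to $|x|$, combined with localized coercivity, come from \cite{DM1}, which builds on \cite{OT}. The use of the decay of $|x|^{-b}$ in place of radial symmetry in that argument is from \cite{Murphy,CG}. Morawetz identities are averaged over scales in \cite{CKSTT,DM2}. Controlling Morawetz errors by Strichartz norms, which are themselves bounded by the quantity under study, is in the spirit of Dodson's long-time Strichartz estimates \cite{Dodson}. The exchange of space regularity for time regularity is due to Kato \cite{Kato} and, for fractional orders, to Pecher \cite{Pecher}. We have not found Proposition \ref{Morawetz}, or this route to scattering, in the literature.
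\end{remark}

Section \ref{sec2} collects the linear and nonlinear estimates. Proposition \ref{criterion} is proved in Section \ref{sec3}, and Proposition \ref{Morawetz} and Theorem \ref{Scattering} in Section \ref{sec4}.

\section{Notation and Preliminaries}\label{sec2}

The notation $X\lesssim Y$ means $X\leq CY$. Constants may depend on $N,\alpha,b$, and any further dependence is specified at the beginning of each section. A prime denotes the conjugate exponent, $\langle y\rangle=(1+|y|^2)^{1/2}$, and $|\nabla^2f|^2=\sum_{j,k}|\partial_{jk}f|^2$, so that $\|\nabla^2f\|_{L^2}=\|\Delta f\|_{L^2}$. We set
\[
2^*=\frac{2N}{N-4},\qquad V(f)=|x|^{-b}|f|^\alpha,\qquad F(f)=V(f)f.
\]
Note that $(2^*)'=\frac{2N}{N+4}$ and $P(f)=\int V(f)|f|^2\,dx$.

\subsection{Well-posedness theory}

A pair $(q,r)$ is called B-admissible if $\frac4q+\frac Nr=\frac N2$ and $2\leq r\leq2^*$. The endpoint $(2,2^*)$ is included.

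We use the local theory in the following form (see \cite[Theorem 1.2]{GP} and \cite{LZ}). Under \eqref{range}, each $u_0\in H^2$ gives rise to a unique maximal solution $u\in C(I_{\max};H^2)$ that belongs to $L^q_{\mathrm{loc}}(I_{\max};H^{2,r})$ for all B-admissible pairs with $r<2^*$. It conserves mass and energy, and it is global if its $H^2$ norm stays bounded. The word \emph{solution} always refers to this class.

For an interval $I$, let
\[
\|v\|_{X(I)}=\|v\|_{L^\infty_IL^2_x}+\|v\|_{L^2_IL^{2^*}_x}+\|\nabla v\|_{L^2_IL_x^{\frac{2N}{N-2}}}.
\]
If $iv_t+\Delta^2v=G$ on $I$, $t_0\in I$ and $(q,r)$ is B-admissible, then
\begin{equation}\label{Str}
\|v\|_{X(I)}\lesssim\|v(t_0)\|_{L^2}+\|G\|_{L^{q'}_IL^{r'}_x},
\end{equation}
with a constant independent of $I$. Indeed, Pausader's Strichartz estimates \cite[Proposition 3.1]{Pausader07} (restated in \cite[Proposition 3.1]{Pausader09}) read
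\[
\big\||\nabla|^{\frac2m}v\big\|_{L^m_IL^n_x}\lesssim\|v(t_0)\|_{L^2}+\big\||\nabla|^{-\frac2q}G\big\|_{L^{q'}_IL^{\rho'}_x}
\]
whenever $2\leq m,q\leq\infty$ and $\frac2m+\frac Nn=\frac2q+\frac N\rho=\frac N2$. Taking $m=\infty$ and $m=2$, and applying the Sobolev inequality on both sides, gives \eqref{Str}.

\subsection{Nonlinear estimates}

The condition on $\alpha$ in \eqref{range} is equivalent to $2<\frac{N\alpha}{4-b}<2^*$. We may therefore fix, once and for all, $\eps\in(0,\frac b4)$ such that
\[
r_\pm:=\frac{N\alpha}{4-b\mp3\eps}\in(2,2^*).
\]
We put $\|f\|_Y=\|f\|_{L^{r_-}}+\|f\|_{L^{r_+}}$, so that $\|f\|_Y\lesssim\|f\|_{H^2}$. Apart from the endpoint, we apply \eqref{Str} only with the B-admissible pair
\[
(q_0,r_0)=\left(\frac8{4-\eps},\frac{2N}{N-4+\eps}\right),\qquad\text{for which}\quad\frac1{q_0'}=\frac12+\frac\eps8.
\]

\begin{lemma}[Nonlinear estimates]\label{NL}
For $f,g\in H^2$ we have
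\begin{itemize}
\item[(i)] $\big\||x|^\sigma V(f)\big\|_{L^{\frac N{4-\tau}}}\lesssim\|f\|_Y^\alpha$ for $\sigma,\tau\in\{0,\eps\}$;
\item[(ii)] $\|F(f)\|_{L^{\frac{2N}{N+4}}}^2\lesssim\|f\|_Y^\alpha\,P(f)$;
\item[(iii)] $\|F(f)-F(g)\|_{L^{r'}}\lesssim\big(\|f\|_Y^\alpha+\|g\|_Y^\alpha\big)\|f-g\|_{L^r}$ for $r\in\{r_0,2^*\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Define $\gamma_\pm$ by $\frac1{\gamma_\pm}+\frac\alpha{r_\pm}=\frac{4-\tau}N$, that is, $\frac N{\gamma_\pm}=b-\tau\pm3\eps$. Since $0<\frac N{\gamma_-}<b-\sigma<\frac N{\gamma_+}$, the function $|x|^{\sigma-b}$ belongs to $L^{\gamma_+}(|x|\leq1)$ and to $L^{\gamma_-}(|x|>1)$. H\"older's inequality on these two regions gives (i).

Writing $|F(f)|=V(f)^{\frac12}\cdot V(f)^{\frac12}|f|$ and using $\frac{N+4}{2N}=\frac2N+\frac12$, we get
\[
\|F(f)\|^2_{L^{\frac{2N}{N+4}}}\leq\|V(f)\|_{L^{\frac N4}}\,P(f),
\]
so (ii) follows from (i). Finally, $|F(f)-F(g)|\lesssim(V(f)+V(g))|f-g|$, and $\frac1{r'}-\frac1r$ equals $\frac{4-\eps}N$ for $r=r_0$ and $\frac4N$ for $r=2^*$. Thus (iii) also follows from (i).
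\end{proof}

By (iii), the map $f\mapsto V(f)|f|^2=F(f)\bar f$ is continuous from $H^2$ to $L^1$. In particular, $P$ is continuous on $H^2$.

If $u$ is a solution on $I$, then (ii) and the endpoint case of \eqref{Str} give the basic inequality
\begin{equation}\label{basic}
\|u\|_{X(I)}^2\lesssim1+\int_IP(u(t))\,dt.
\end{equation}
Its constant depends on an upper bound for $\|u\|_{L^\infty_IH^2_x}$, but not on $I$.

\section{Scattering criterion}\label{sec3}

In this section $u$ satisfies \eqref{hyp}, and constants may depend on $\sup_{t\geq0}\|u(t)\|_{H^2}$. By \eqref{basic}, the norm $\|u\|_{X([0,+\infty))}$ is finite. We write $v(t)=e^{-it\Delta^2}u(t)$.

\begin{lemma}\label{L2}
As $t\to+\infty$, $v(t)$ converges in $L^2$ to some $\phi^+\in H^2$, and $\|u(t)\|_Y\to0$.
\end{lemma}

\begin{proof}
For $0\leq s<t$, \eqref{Str} and Lemma \ref{NL}(ii) give
\[
\|v(t)-v(s)\|_{L^2}^2=\|u(t)-e^{i(t-s)\Delta^2}u(s)\|^2_{L^2}\lesssim\int_s^tP(u(t'))\,dt'.
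\]
Hence $v(t)$ converges in $L^2$. The limit is in $H^2$ because $v$ is bounded there.

Let $2<r<2^*$. Interpolating between $L^\infty_tL^2_x$ and $L^2_tL^{2^*}_x$, we see that $t\mapsto\|u(t)\|_{L^r}$ belongs to $L^q(0,+\infty)$ for some $q<\infty$. This function is also uniformly continuous. Indeed, $u$ is bounded in $H^2$ and $u_t=i(\Delta^2u-F(u))$ is bounded in $H^{-2}$, so $u$ is uniformly continuous with values in $H^s$ for each $s<2$, and hence with values in $L^r$. Therefore $\|u(t)\|_{L^r}\to0$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{criterion}]
For $h>0$, set $w_h(t)=u(t+h)-u(t)$, and let $J=[T,+\infty)$. By \eqref{Str} and Lemma \ref{NL}(iii) with $r=2^*$,
\[
\|w_h\|_{X(J)}\lesssim\|w_h(T)\|_{L^2}+\sup_{t\geq T}\|u(t)\|_Y^\alpha\;\|w_h\|_{X(J)}.
\]
The left-hand side is finite. By Lemma \ref{L2} we can fix $T$, independent of $h$, so large that the last term is absorbed. Thus
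\begin{equation}\label{lip}
\|w_h(t)\|_{L^2}\lesssim\|w_h(T)\|_{L^2}\qquad(t\geq T,\ h>0).
\end{equation}

Next, let $D_h=e^{ih\Delta^2}-1$. By Lemma \ref{NL}(iii), $F(u(t))$ is bounded in $L^{r_0'}$. Using \eqref{Str} on $[t,t+h]$ with the pair $(q_0,r_0)$ when $h\leq1$, and the $L^2$ bound on $u$ when $h>1$, we find for all $t\geq0$
\begin{equation}\label{short}
\|w_h(t)-D_hu(t)\|_{L^2}=\|u(t+h)-e^{ih\Delta^2}u(t)\|_{L^2}\lesssim\min\{h,1\}^{\frac12+\frac\eps8}.
\end{equation}
Combining \eqref{lip} with \eqref{short} at the times $t$ and $T$ gives, for $t\geq T$,
\[
\|D_hv(t)\|_{L^2}=\|D_hu(t)\|_{L^2}\lesssim m(h):=\|D_hu(T)\|_{L^2}+\min\{h,1\}^{\frac12+\frac\eps8}.
\]
Letting $t\to+\infty$, we also have $\|D_h\phi^+\|_{L^2}\lesssim m(h)$.

Since $\int_0^\infty|e^{ih|\xi|^4}-1|^2h^{-2}\,dh=\pi|\xi|^4$, Plancherel's theorem yields
\begin{equation}\label{planch}
\int_0^\infty\|D_hf\|_{L^2}^2\,\frac{dh}{h^2}=\pi\|\Delta f\|_{L^2}^2\qquad(f\in H^2).
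\end{equation}
The choice $f=u(T)$ shows that $m(h)^2h^{-2}$ is integrable on $(0,\infty)$. Now take $f=v(t)-\phi^+$. The integrand in \eqref{planch} is then $O(m(h)^2h^{-2})$ uniformly in $t\geq T$, and by Lemma \ref{L2} it tends to zero for each $h$ as $t\to+\infty$. By dominated convergence, $\|\Delta(v(t)-\phi^+)\|_{L^2}\to0$. Hence $v(t)\to\phi^+$ in $H^2$.
\end{proof}

\section{Scattering: Proof of Theorem \ref{Scattering}}\label{sec4}

From now on $u_0$ satisfies \eqref{cond1} and \eqref{cond2}. Constants may depend on $M[u_0]$ and $E[u_0]$. They never depend on time, or on the parameters $R$ and $K$ below.

\subsection{Coercivity}

Set
\[
\lambda=\frac{N\alpha+2b}{4(\alpha+2)},\qquad
\kappa(f)=\left(\frac{\|\Delta f\|_{L^2}^{s_c}\|f\|_{L^2}^{2-s_c}}{\|\Delta Q\|_{L^2}^{s_c}\|Q\|_{L^2}^{2-s_c}}\right)^{\frac\alpha2}.
\]
By \cite[Theorem 1.2]{CGP}, $Q$ attains the best constant in the Gagliardo-Nirenberg inequality $P(f)\leq C\kappa(f)\|\Delta f\|_{L^2}^2$. In view of the Pohozaev identity $\|\Delta Q\|_{L^2}^2=\lambda P(Q)$, the sharp inequality is
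\begin{equation}\label{GN}
\lambda P(f)\leq\kappa(f)\|\Delta f\|_{L^2}^2\qquad(f\in H^2).
\end{equation}
We include the standard energy-trapping argument.

\begin{lemma}\label{trap}
The solution $u$ is global, $\sup_t\|u(t)\|_{H^2}\lesssim1$, and
\[
\sup_{t\in\R}\kappa(u(t))\leq\kappa_0:=\left(\frac{E[u_0]^{s_c}M[u_0]^{2-s_c}}{E[Q]^{s_c}M[Q]^{2-s_c}}\right)^{\frac\alpha4}<1.
\]
\end{lemma}

\begin{proof}
Let $\nu=\frac12-\frac4{N\alpha+2b}>0$, so that $E[Q]=\nu\|\Delta Q\|_{L^2}^2$. Whenever $\kappa(u(t))\leq1$, \eqref{GN} gives $\nu\|\Delta u(t)\|_{L^2}^2\leq E[u_0]$, and therefore $\kappa(u(t))\leq\kappa_0$. We have $\kappa(u_0)<1$ by \eqref{cond2} and $\kappa_0<1$ by \eqref{cond1}. By continuity, both bounds hold on all of $I_{\max}$, and so $I_{\max}=\R$.
\end{proof}

For $R\geq1$ we use the explicit weights
\[
a_R(x)=R^2\langle x/R\rangle,\qquad\chi_R(x)=\langle x/R\rangle^{-\frac32},\qquad\omega_R(x)=\min\left\{\frac{|x|}R,\frac R{|x|}\right\}.
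\]
Put $y=x/R$. Then $\nabla a_R=x/\langle y\rangle$, and the Hessian of $a_R$ has eigenvalues $\langle y\rangle^{-1}$ and $\langle y\rangle^{-3}$. Hence
\begin{equation}\label{w1}
|\nabla a_R|\leq\min\{|x|,R\},\qquad\chi_R^2\,\mathrm{Id}\leq\nabla^2a_R\leq\mathrm{Id}.
\end{equation}
Since $|\nabla_y^k\langle y\rangle^\mu|\lesssim_{k,\mu}\langle y\rangle^{\mu-k}$, we also have
\begin{equation}\label{w2}
\begin{aligned}
|\nabla^4a_R|+|\nabla\chi_R|^2&\lesssim R^{-2}\langle y\rangle^{-3}\leq|x|^{-2}\omega_R,\\
|\nabla^6a_R|+|\nabla^2\chi_R|^2&\lesssim R^{-4}\langle y\rangle^{-5}\leq|x|^{-4}\omega_R.
\end{aligned}
\end{equation}
All error terms will be bounded by
\[
\mathcal E_R(t)=\int\omega_R\left(\frac{|\nabla u|^2}{|x|^2}+\frac{|u|^2}{|x|^4}\right)dx+R^{-\eps}\|u(t)\|_{L^{2^*}}^2.
\]

\begin{lemma}\label{coerc}
There exist $\eta>0$ and $R_0\geq1$ such that, for all $R\geq R_0$ and $t\in\R$,
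\[
\|\chi_R\nabla^2u\|_{L^2}^2-\lambda P(u)\geq\eta P(u)-C\mathcal E_R.
\]
\end{lemma}

\begin{proof}
Fix $\kappa_0<\kappa_1<\kappa_2<1$. The Leibniz rule, \eqref{w2} and the bound $|\nabla\chi_R|+|\nabla^2\chi_R|\lesssim R^{-1}$ give
\[
\|\Delta(\chi_Ru)\|_{L^2}=\|\nabla^2(\chi_Ru)\|_{L^2}\leq\|\chi_R\nabla^2u\|_{L^2}+C\min\big\{R^{-1},\mathcal E_R^{1/2}\big\}.
\]
As $0<\chi_R\leq1$, Lemma \ref{trap} shows that $\kappa(\chi_Ru(t))\leq\kappa_1$ for all $t$ and all $R\geq R_0$, if $R_0$ is large. By \eqref{GN} and Young's inequality,
\[
\lambda P(\chi_Ru)\leq\kappa_1\big(\|\chi_R\nabla^2u\|_{L^2}+C\mathcal E_R^{1/2}\big)^2\leq\kappa_2\|\chi_R\nabla^2u\|_{L^2}^2+C\mathcal E_R.
\]
Moreover, $0\leq1-\chi_R^{\alpha+2}\lesssim\min\{|y|^2,1\}\leq|y|^\eps$. Thus, by Lemma \ref{NL}(i),\footnote{This is the step where the decay of $|x|^{-b}$ replaces radial symmetry.}
\[
P(u)-P(\chi_Ru)\lesssim R^{-\eps}\big\||x|^\eps V(u)\big\|_{L^{\frac N4}}\|u\|_{L^{2^*}}^2\lesssim\mathcal E_R.
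\]
The lemma follows with $\eta=\lambda(\kappa_2^{-1}-1)$.
\end{proof}

\subsection{Virial-Morawetz estimate}

The next identity is well known (compare \cite{Pausader07,Guo,CG}), and we prove it for completeness. The subscripts $j,k,l$ denote partial derivatives, and repeated indices are summed.

\begin{lemma}\label{virial}
Let $a=a_R$ and $Z_R(t)=\Im\int\bar u\,\nabla a\cdot\nabla u\,dx$. Then $-Z_R'=\mathcal L(u)-\mathcal N(u)$, where
\begin{align*}
\mathcal L(f)&=\int\Big(4a_{jk}f_{jl}\bar f_{kl}-2\Delta a_{jk}\,f_j\bar f_k-\Delta^2a\,|\nabla f|^2+\frac12\Delta^3a\,|f|^2\Big)dx,\\
\mathcal N(f)&=\int\left(\frac\alpha{\alpha+2}\Delta a+\frac{2b}{\alpha+2}\frac{x\cdot\nabla a}{|x|^2}\right)|x|^{-b}|f|^{\alpha+2}\,dx.
\end{align*}
\end{lemma}

\begin{proof}
Both $\mathcal L$ and $\mathcal N$ are continuous on $H^2$. Write $(f,g)=\Re\int f\bar g\,dx$. The operator $A=2\nabla a\cdot\nabla+\Delta a$ is skew-symmetric, its coefficients are bounded with all their derivatives, and $Z_R=\frac12(Au,iu)$.

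For $f\in H^4$, since $(f_{jk},Af_{jk})=0$,
\[
(\Delta^2f,Af)=(f_{jk},[\partial_{jk},A]f)=\big(f_{jk},\,4a_{jl}f_{kl}+2a_{jkl}f_l+2\Delta a_j\,f_k+\Delta a_{jk}\,f\big).
\]
After integration by parts, the last three terms contribute, respectively,
\[
-\int\Delta a_{jk}\,f_j\bar f_k,\qquad-\int\Delta^2a\,|\nabla f|^2,\qquad-\int\Delta a_{jk}\,f_j\bar f_k+\frac12\int\Delta^3a\,|f|^2.
\]
Hence $(\Delta^2f,Af)=\mathcal L(f)$. For $f\in C_c^\infty$, one more integration by parts gives
\[
(F(f),Af)=\int|x|^{-b}\Big(\frac2{\alpha+2}\nabla a\cdot\nabla|f|^{\alpha+2}+\Delta a\,|f|^{\alpha+2}\Big)dx=\mathcal N(f).
\]
By density and Lemma \ref{NL}(iii), $(F(f),Af)=\mathcal N(f)$ for all $f\in H^2\cap H^{1,r_0}$.

Let $\rho_\delta$ be a standard mollifier in $x$, and $u^\delta=\rho_\delta*u$. Then $u^\delta\in C^1(\R;H^4)$ and
\[
-\frac{d}{dt}\,\frac12(Au^\delta,iu^\delta)=-(iu^\delta_t,Au^\delta)=\mathcal L(u^\delta)-(\rho_\delta*F(u),Au^\delta).
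\]
We integrate over a compact interval $I$ and let $\delta\to0$. We have $u^\delta\to u$ in $C(I;H^2)$ and $\rho_\delta*F(u)\to F(u)$ in $L^{q_0'}_IL^{r_0'}_x$. Also $Au^\delta\to Au$ in $L^{q_0}_IL^{r_0}_x$, because $u\in L^{q_0}_IH^{1,r_0}_x$ by the local theory. This gives the identity in integrated form, and the integrand $\mathcal L(u)-\mathcal N(u)$ is continuous in time.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{Morawetz}]
By \eqref{w1} and \eqref{w2},
\[
|Z_R|\lesssim R,\qquad\mathcal L(u)\geq4\|\chi_R\nabla^2u\|_{L^2}^2-C\mathcal E_R,\qquad\mathcal N(u)\leq4\lambda P(u).
\]
Lemmas \ref{coerc} and \ref{virial} then give $-Z_R'\geq4\eta P(u)-C\mathcal E_R$. So, for every compact interval $I$,
\begin{equation}\label{oneR}
\int_IP(u)\,dt\lesssim R+\int_I\mathcal E_R\,dt\qquad(R\geq R_0).
\end{equation}

The left-hand side does not depend on $R$. We take an integer $K\geq1$ with $2^K\geq R_0$ and average \eqref{oneR} over $R=2^k$, $K<k\leq2K$. This replaces $\omega_R$ by
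\[
W=\frac1K\sum_{K<k\leq2K}\omega_{2^k}.
\]
Summing two geometric series gives $\sum_{k\in\mathbb Z}\omega_{2^k}\leq4$, while $\int\omega_R\,|x|^{-N}dx=2|\mathbb S^{N-1}|$ for every $R$. Therefore
\[
0\leq W\leq\frac4K\qquad\text{and}\qquad\int W\,\frac{dx}{|x|^N}\lesssim1.
\]
Since $N\geq5$, it follows that for $n\in\{2,4\}$
\[
\big\||x|^{-n}W\big\|_{L^{\frac Nn}}=\left(\int W^{\frac Nn}\,\frac{dx}{|x|^N}\right)^{\frac nN}\lesssim K^{\frac nN-1}\leq K^{-\frac15}.
\]
By H\"older's inequality,
\[
\int W\left(\frac{|\nabla u|^2}{|x|^2}+\frac{|u|^2}{|x|^4}\right)dx\lesssim K^{-\frac15}\Big(\|\nabla u\|^2_{L^{\frac{2N}{N-2}}}+\|u\|^2_{L^{2^*}}\Big).
\]
The average of \eqref{oneR}, together with \eqref{basic}, now yields
\begin{align*}
\int_IP(u)\,dt&\lesssim4^K+\big(K^{-\frac15}+2^{-\eps K}\big)\|u\|_{X(I)}^2\\
&\lesssim4^K+\big(K^{-\frac15}+2^{-\eps K}\big)\int_IP(u)\,dt.
\end{align*}
The integral is finite because $I$ is compact, and the implicit constant depends on neither $K$ nor $I$. We fix $K$ so large that the last term is absorbed. Then $\int_IP(u)\,dt\lesssim1$ uniformly in $I$, as claimed.
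\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{Scattering}]
By Lemma \ref{trap} and Proposition \ref{Morawetz}, $u$ is global and satisfies \eqref{hyp}. Proposition \ref{criterion} gives scattering as $t\to+\infty$. The same argument, applied to the solution $\overline{u(-t)}$, gives scattering as $t\to-\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CC} L. Campos and M. Cardoso, \emph{A Virial-Morawetz approach to scattering for the non-radial inhomogeneous NLS}, arXiv:2104.11266.

\bibitem{CG} L. Campos and C. M. Guzm\'an, \emph{Scattering for the non-radial inhomogenous biharmonic NLS equation}, Calc. Var. Partial Differential Equations 61 (2022), art. 156; arXiv:2107.12359.

\bibitem{CGP} M. Cardoso, C. M. Guzm\'an and A. Pastor, \emph{Global well-posedness and critical norm concentration for inhomogeneous biharmonic NLS}, Monatsh. Math. 198 (2022); arXiv:2011.04715.

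\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, \emph{Global well-posedness and scattering for the energy-critical nonlinear Schr\"odinger equation in $\R^3$}, Ann. of Math. 167 (2008), 767--865.

\bibitem{Dinh} V. D. Dinh, \emph{Dynamics of radial solutions for the focusing fourth-order nonlinear Schr\"odinger equations}, Nonlinearity 34 (2021), 776--821.

\bibitem{DK} V. D. Dinh and S. Keraani, \emph{Energy scattering for a class of inhomogeneous biharmonic nonlinear Schr\"odinger equations in low dimensions}, arXiv:2211.11824.

\bibitem{Dodson} B. Dodson, \emph{Global well-posedness and scattering for the defocusing, $L^2$-critical nonlinear Schr\"odinger equation when $d\geq3$}, J. Amer. Math. Soc. 25 (2012), 429--463.

\bibitem{DM1} B. Dodson and J. Murphy, \emph{A new proof of scattering below the ground state for the 3D radial focusing cubic NLS}, Proc. Amer. Math. Soc. 145 (2017), 4859--4867.

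\bibitem{DM2} B. Dodson and J. Murphy, \emph{A new proof of scattering below the ground state for the non-radial focusing NLS}, Math. Res. Lett. 25 (2018), 1805--1825.

\bibitem{Guo} Q. Guo, \emph{Scattering for the focusing $L^2$-supercritical and $\dot H^2$-subcritical biharmonic NLS equations}, Comm. Partial Differential Equations 41 (2016), 185--207.

\bibitem{GP} C. M. Guzm\'an and A. Pastor, \emph{On the inhomogeneous biharmonic nonlinear Schr\"odinger equation: local, global and stability results}, Nonlinear Anal. Real World Appl. 56 (2020), 103174; arXiv:1910.03908.

\bibitem{IKN} T. Inui, K. Komada and K. Nishimura, \emph{Scattering of non-radial solutions for the fourth-order Schr\"odinger equation with $\dot H^{1/2}$-critical and supercritical nonlinearity}, arXiv:2610.05802.

\bibitem{Karpman} V. I. Karpman, \emph{Stabilization of soliton instabilities by higher-order dispersion: fourth-order nonlinear Schr\"odinger-type equations}, Phys. Rev. E 53 (1996), R1336--R1339.

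\bibitem{KS} V. I. Karpman and A. G. Shagalov, \emph{Stability of solitons described by nonlinear Schr\"odinger-type equations with higher-order dispersion}, Phys. D 144 (2000), 194--210.

\bibitem{Kato} T. Kato, \emph{On nonlinear Schr\"odinger equations}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 46 (1987), 113--129.

\bibitem{LZ} X. Liu and T. Zhang, \emph{Bilinear Strichartz's type estimates in Besov spaces with application to inhomogeneous nonlinear biharmonic Schr\"odinger equation}, J. Differential Equations 296 (2021); arXiv:2103.08154.

\bibitem{Murphy} J. Murphy, \emph{A simple proof of scattering for the intercritical inhomogeneous NLS}, Proc. Amer. Math. Soc. 150 (2022); arXiv:2101.04811.

\bibitem{OT} T. Ogawa and Y. Tsutsumi, \emph{Blow-up of $H^1$ solution for the nonlinear Schr\"odinger equation}, J. Differential Equations 92 (1991), 317--330.

\bibitem{Pausader07} B. Pausader, \emph{Global well-posedness for energy critical fourth-order Schr\"odinger equations in the radial case}, Dyn. Partial Differ. Equ. 4 (2007), 197--225.

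\bibitem{Pausader09} B. Pausader, \emph{The cubic fourth-order Schr\"odinger equation}, J. Funct. Anal. 256 (2009), 2473--2517; arXiv:0807.4916.

\bibitem{Pecher} H. Pecher, \emph{Solutions of semilinear Schr\"odinger equations in $H^s$}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 67 (1997), 259--296.

\bibitem{Saanouni} T. Saanouni, \emph{Energy scattering for radial focusing inhomogeneous bi-harmonic Schr\"odinger equations}, Calc. Var. Partial Differential Equations 60 (2021), art. 113.

\bibitem{Tao} T. Tao, \emph{On the asymptotic behavior of large radial data for a focusing non-linear Schr\"odinger equation}, Dyn. Partial Differ. Equ. 1 (2004), 1--48.

\end{thebibliography}
\end{document}
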